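\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\eWB}{\mathsf{e}_{\mathrm{WB}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rg}{Rg}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
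\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Benjamin--Feir spectrum of hydroelastic Stokes waves:\\
a short proof through momentum and mean level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hsiao, Li, Zhang and Zhu on the four small Bloch
eigenvalues of finite-depth hydroelastic Stokes waves, including its block-diagonal normal
form and its closed-form instability index. The linearized operator is never expanded in
the amplitude. Once the waves are parametrized by momentum and mean level, the symmetries
reduce the problem to a real symmetric $4\times4$ matrix. This matrix is explicit at zero
amplitude, and the three further entries that matter obey exact identities. The only
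nonlinear computation left is the classical Stokes correction to the wave speed. The proof
gives smaller remainders than the original one. It also covers the surface where the group
velocity is stationary, on which the original remainders have to be read additively.
\end{abstract}

\tableofcontents

\section{Introduction}

When water is covered by ice or by a thin elastic sheet, the bending stiffness of the cover
joins gravity and tension in restoring the surface. Periodic traveling waves for this model
were constructed by \cite[Toland]{To}. Their stability was studied asymptotically and
numerically by \cite[Trichtchenko--Milewski--P\u{a}r\u{a}u--Vanden-Broeck]{TMPV}.

The basic stability question concerns long modulations. For gravity waves the instability
was discovered by \cite[Benjamin--Feir]{BF}, and its dependence on the depth was predicted
by \cite[Benjamin]{Be} and \cite[Whitham]{Wh}. Proofs were given by
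\cite[Bridges--Mielke]{BrM} in finite depth and by \cite[Nguyen--Strauss]{NS} in deep water.
All four eigenvalues near the origin were then described by
\cite[Berti--Maspero--Ventura]{BMV1,BMV3}. For surface tension see \cite[Hur--Yang]{HY},
\cite[Sun--Wahl\'en]{SW} and \cite[Hsiao--Maspero]{HM}.

The finite-depth hydroelastic problem was solved by
\cite[Hsiao--Li--Zhang--Zhu]{HLZZ}, who later treated deep water \cite{HLZZ2}. Their proof,
the only one we know, follows \cite{BMV3}. It flattens the surface conformally, expands a
fourth-order operator to second order in the amplitude, expands a Kato basis by residue
calculus, and computes the reduced matrix term by term. It then inverts a $4\times4$
Sylvester system and applies two Lie transforms. We show that these steps can be avoided.

\paragraph{Main results and spectral geometry.}
Let $h>0$ be the depth, $\kappa\ge0$ the surface tension and $b>0$ the bending rigidity.
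Gravity is $1$. The dispersion relation is
\[
 \omega(k):=\sqrt{A(k)\,k\tanh(hk)},\qquad A(k):=1+\kappa k^2+bk^4 .
\]
We use the abbreviations
\[
 t:=\tanh h,\quad c_0:=\omega(1),\quad c_g:=\omega'(1),\quad w:=\frac{c_0}{t},\quad
 \sd:=\pa_hc_0=\frac{w(1-t^2)}2,\quad \sr:=(1+t^2)A(1)-A(2).
\]
The admissible set $\mathscr P$ consists of the triples $(h,\kappa,b)$ outside
\[
 \mathfrak R:=\{\omega(n)=nc_0\text{ for some integer }n\ge2\}
 \qquad\text{and}\qquad \mathfrak D:=\{c_g^2=h\}.
\]
The resonance $n=2$ is the equation $\sr=0$. On $\mathscr P$ we define
\begin{equation}\label{constants}
\begin{gathered}
 \se_{12}:=2c_g,\qquad \se_{22}:=-4\omega''(1),\qquad \breve c:=2c_0-\se_{12},\\
 \se_{11}:=\frac{w^3(3-t^2)^2}{8\sr}+\frac{w(2t^2-1)}{2t}-\frac{3\kappa+10b}{8w},\qquad
 \eWB:=\se_{11}-w\,\frac{1+2c_g\sd+h\sd^2}{h-c_g^2}.
\end{gathered}
\end{equation}
Appendix \ref{app:const} checks that these are the sets and the constants of \cite{HLZZ}.

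Theorem \ref{thm:main} splits the linearization at the wave of amplitude $\e$, with Floquet
exponent $\mu$, into two $2\times2$ blocks near the origin. One block has purely imaginary
eigenvalues. The other has unstable spectrum exactly when a discriminant
\[
 \Delta=\mathrm{Ind}\cdot\e^2-\se_{22}^2\mu^2+\cO\big((\mu^2+\e^2)^2\big),
 \qquad \mathrm{Ind}:=8\se_{22}\eWB,
\]
is positive. For $\se_{22}\ne0$ this is \cite[Theorem 2.6]{HLZZ} with smaller remainders.
For $\se_{22}=0$ that theorem cannot hold as printed, because some of its remainders carry
a factor $\se_{22}$ (Remark \ref{rem:e22}). We prove it there with additive remainders.

\paragraph{Main analytical ingredients and comparison with earlier work.}
The proof rests on three observations.
\begin{enumerate}
\item If the Stokes waves are parametrized by their momentum $a^2/2$ and mean level $m$,
then the natural basis of the generalized kernel is exactly symplectic.
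\item In a basis continued from this one, the operator is described by a real symmetric
matrix $\sH(\mu,\e)$ with definite parities in $\mu$ and $\e$. At $\e=0$ it is given by
$\omega$. At $\mu=0$ one has exactly $\sH_{11}=a\,\pa_ac$, $\sH_{13}=a\,\pa_mc$ and
$\sH_{14}=a$, where $c$ is the wave speed.
\item By parity, only one coefficient of the decoupled blocks is not determined by the
flat state. It is a $2\times2$ Schur complement formed from these three entries.
\end{enumerate}

Several ideas are borrowed. The symplectic use of Kato's transformation \cite{Kato} and the
rescaling by $\mu$ come from \cite{BMV1,BMV3}. The generalized kernel is obtained from the
family of waves as in \cite{NS}. Momentum and mean level are variables of Whitham's theory
\cite{Wh}. They were used in spectral proofs for other Hamiltonian equations by
\cite[Bronski--Hur]{BH} and \cite[Benzoni-Gavage--Noble--Rodrigues]{BNR}, and the
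small-amplitude limit of the modulation system is studied in \cite{BMR}. Bloch
Dirichlet--Neumann operators appear in \cite{JRSY,BMRa}. Among recent works,
\cite[Chen--Nguyen]{CN} derive exact vanishing of matrix entries from the generalized kernel
and parity, and obtain the other entries by symbolic expansion. In a two-layer problem,
\cite[Wang--Wang]{WW} use reflection and half-period translation to divide by the Floquet
exponent before taking a Schur complement. Our contribution is to combine such arguments
with the exact identities above, so that nothing in the linearized operator has to be
expanded in $\e$.

No result of \cite{HLZZ} is used. Besides standard perturbation and elliptic theory, we
quote only classical formulas for the Dirichlet--Neumann operator, and we state them where
they are needed.

\section{The full Benjamin--Feir spectrum}

\paragraph{The hydroelastic problem.}
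Let $\T:=\R/2\pi\mathbb Z$ and let $\av{\cdot}$ be the mean over $\T$. For pairs of
functions put
\[
 (f,g):=\av{f_1\bar g_1+f_2\bar g_2},\qquad
 \cJ:=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad \Omega(f,g):=(\cJ f,g).
\]
For $s\in\{\frac32,\frac52,\dots\}$ let $X^s:=H^s(\T)\times H^s(\T)$ and
$Y^s:=H^{s+4}(\T)\times H^{s+1}(\T)$.

Given a small real $\eta$, a small $\mu$ and a function $\varphi$ on $\T$, let $\Phi$ be the
$2\pi$-periodic solution of
\begin{equation}\label{bvp}
 (\pa_x+\im\mu)^2\Phi+\Phi_{yy}=0\quad(-h<y<\eta(x)),\qquad
 \Phi|_{y=\eta}=\varphi,\qquad \Phi_y|_{y=-h}=0 .
\end{equation}
Set $G^\mu(\eta)\varphi:=\big(\Phi_y-\eta_x(\pa_x+\im\mu)\Phi\big)|_{y=\eta}$. Thus
$G(\eta):=G^0(\eta)$ is the Dirichlet--Neumann operator, and
$G^\mu(\eta)=e^{-\im\mu x}G(\eta)e^{\im\mu x}$. The following lemma is proved in Appendix
\ref{app:DN}.

\begin{lemma}\label{lem:DN}
For small $\mu\in\R$ and small $\eta\in H^{s+4}$, the operator
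$G^\mu(\eta):H^{s+1}\to H^s$ is symmetric and depends analytically on $(h,\mu,\eta)$.
Moreover $G^\mu(\eta)1=-\im\mu\eta_x+\cO(\mu^2)$.
\end{lemma}

The energy and the momentum of a state $u=(\eta,\psi)$ are
\[
 \cH(u):=\tfrac12\av{\psi G(\eta)\psi+\eta^2}+\mathcal E(\eta),\qquad \cI(u):=\av{\eta\psi_x},
\]
where the surface energy is
\[
 \mathcal E(\eta):=\Big\langle\kappa\big(\sqrt{1+\eta_x^2}-1\big)
 +\frac b2\,\frac{\eta_{xx}^2}{(1+\eta_x^2)^{5/2}}\Big\rangle .
\]
In a frame moving with speed $c$ the equations are $u_t=\cJ\nabla(\cH-c\cI)(u)$, that is
\cite{Za,CS},
\[
 \eta_t=c\eta_x+G(\eta)\psi,\qquad
 \psi_t=c\psi_x-\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}
 -\nabla\mathcal E(\eta).
\]
By Lemma \ref{lem:DN}, $\nabla\cH:Y^s\to X^s$ is analytic near $0$. We shall use the
reflection $(\rho u)(x):=(\eta(-x),-\psi(-x))$ and the shift $(\vartheta u)(x):=u(x+\pi)$.

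\paragraph{Hydroelastic Stokes waves.}
Let $\mathbf n:=(1,0)$, which is the gradient of the mean level $\av\eta$. We allow a
Bernoulli constant $\beta$ in the steady equation:
\begin{equation}\label{steady}
 \nabla\cH(u)=c\,\nabla\cI(u)+\beta\,\mathbf n,\qquad
 \nabla\cI(u)=(\psi_x,-\eta_x)=\cJ u_x .
\end{equation}

\begin{theorem}[Stokes waves]\label{thm:Stokes}
Let $(h,\kappa,b)\notin\mathfrak R$ and fix $s$. Near $(a,m)=(0,0)$ there is an analytic
family $(u,c,\beta)(a,m)\in Y^s\times\R^2$ of real solutions of \eqref{steady} with
\begin{equation}\label{family}
 \cI(u)=\tfrac12a^2,\qquad \av\eta=m,\qquad \rho u=u,\qquad
 u(0,m)=m\mathbf n,\qquad u(-a,m)=\vartheta u(a,m),
\end{equation}
and with $c,\beta$ even in $a$. Its members with $\beta=0$ form an analytic curve
$(u_\e,c_\e)$, parametrized by $\e:=2\av{\eta\cos x}$, on which $a$ is odd and $m$ is even
in $\e$. One has $c_\e=c_0+\cO(\e^2)$ and $u_\e=\e u_1+\cO(\e^2)$ with
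$u_1:=(\cos x,w\sin x)$. Along this curve
\begin{equation}\label{speed}
 a=\sqrt w\,\e+\cO(\e^3),\qquad a\,\pa_ac=\se_{11}\e^2+\cO(\e^4),\qquad
 \pa_mc=\sd+\cO(\e^2).
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:Stokes}. It also gives local uniqueness, so $u_\e$ is the
Stokes branch of \cite{HLZZ}. Replacing $\e$ by another amplitude $\e+\cO(\e^3)$ does not
affect the expansions in Theorem \ref{thm:main}. From now on $s$ is fixed and large in
Theorem \ref{thm:Stokes}, and linear operators act from $Y:=Y^{3/2}$ to $X:=X^{3/2}$.

\paragraph{Linearization and Bloch operators.}
At $u_\e=(\eta,\psi)$ and $c=c_\e$ put
\[
 B:=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2},\qquad V:=\psi_x-B\eta_x,\qquad
 Z:=\begin{bmatrix}1&0\\B&1\end{bmatrix}.
\]
The shape derivative formula
$\mathrm dG(\eta)[\hat\eta]\psi=-G(\eta)(B\hat\eta)-(V\hat\eta)_x$ of \cite[Lannes]{La} shows
that the Hessian of $\cH-c\cI$, conjugated by $e^{\im\mu x}$, is
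\begin{equation}\label{K}
 \cK_{\mu,\e}:=Z^{-\top}
 \begin{bmatrix}
 1+(V-c)B_x+e^{-\im\mu x}\,\nabla^2\mathcal E(\eta)\,e^{\im\mu x}&(V-c)(\pa_x+\im\mu)\\
 -(\pa_x+\im\mu)\circ(V-c)&G^\mu(\eta)
 \end{bmatrix}Z^{-1}.
\end{equation}
Here $\nabla^2\mathcal E(\eta)$ is a real symmetric differential operator of order four. So
$\cK_{\mu,\e}:Y\to X$ is symmetric, and analytic in $(\mu,\e)$. The Bloch operator is
$\cL_{\mu,\e}:=\cJ\cK_{\mu,\e}$. Lemma \ref{lem:DN} and the identity $V+B\eta_x=\psi_x$ give
\begin{equation}\label{flux}
 \cK_{\mu,\e}\begin{bmatrix}0\\1\end{bmatrix}
 =\im\mu\,Z^{-\top}\begin{bmatrix}V-c\\-\eta_x\end{bmatrix}+\cO(\mu^2)
 =\im\mu\big(\nabla\cI(u_\e)-c\,\mathbf n\big)+\cO(\mu^2).
\end{equation}
This expresses the classical fact that the mass flux is the momentum.

\begin{remark}[The flattened operator]\label{rem:flat}
The operator $L_{\mu,\e}$ of \cite{HLZZ} is similar to $\cL_{\mu,\e}$. Its definition uses
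the conformal map from a strip of depth $h+\mathtt f$ onto the fluid domain, which commutes
with translation by $2\pi$ \cite[Appendix A]{BBHM}. Let $x+\mathfrak p(x)$ be the boundary
correspondence, let $\mathfrak P\varphi(x):=\varphi(x+\mathfrak p(x))$, and let
$D:=-\im\pa_x$. The map preserves harmonicity, fluxes and Floquet exponents. Hence
$(1+\mathfrak p_x)\mathfrak PG(\eta)\mathfrak P^{-1}=D\tanh((h+\mathtt f)D)$ on Bloch waves,
and
\[
 L_{\mu,\e}=\mathcal T\cL_{\mu,\e}\mathcal T^{-1},\qquad
 \mathcal T:=e^{-\im\mu x}\diag\big((1+\mathfrak p_x)\mathfrak P,\,\mathfrak P\big)Z^{-1}e^{\im\mu x}.
\]
In \cite{HLZZ} the domain is $H^4\times H^1$. This makes no difference. Up to compact terms
$L_{\mu,\e}-\lambda$ is triangular with elliptic entries of orders $4$ and $1$. So it is
Fredholm of index zero on either scale, and its generalized eigenfunctions lie in $Y$. It
therefore suffices to study $\cL_{\mu,\e}$.
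\end{remark}

\paragraph{The spectrum of $\cL_{\mu,0}$.}
On the Fourier mode $e^{\im kx}$, with $\xi:=k+\mu$, the operator $\cL_{\mu,0}$ is the matrix
\begin{equation}\label{symbol}
 \begin{bmatrix}\im c_0\xi&\xi\tanh(h\xi)\\-A(\xi)&\im c_0\xi\end{bmatrix},
 \qquad\text{with eigenvalues}\quad \im\big(c_0\xi\pm\omega(\xi)\big).
\end{equation}
Outside $\mathfrak R$ and at $\mu=0$, the eigenvalue $0$ occurs twice for $k=0$, once for
each of $k=\pm1$, and for no other $k$. The determinant grows like $b|k|^5$. Hence
$\cL_{0,0}-\lambda:Y\to X$ is invertible on a small circle $|\lambda|=\delta$ that encloses
no other eigenvalue. This persists for small $(\mu,\e)$, so the Riesz projection
\begin{equation}\label{Riesz}
 P_{\mu,\e}:=\frac1{2\pi}\int_0^{2\pi}\lambda(\lambda-\cL_{\mu,\e})^{-1}\,\mathrm d\theta:X\to Y,
 \qquad\lambda=\delta e^{\im\theta},
\end{equation}
is analytic and has rank four. Its range $\cV_{\mu,\e}$ is the spectral subspace of the
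eigenvalues near $0$.

\begin{lemma}[Generalized kernel]\label{lem:kernel}
Evaluate the vectors
\[
 f_1:=\pa_au,\qquad f_2:=a^{-1}u_x,\qquad f_3:=\pa_mu,\qquad f_4:=(0,1)
\]
along the Stokes branch. They are analytic in $\e$ and form a real basis of $\cV_{0,\e}$.
The basis is symplectic: $\Omega(f_2,f_1)=\Omega(f_4,f_3)=1$, and the other pairings
$\Omega(f_k,f_j)$ with $k\ge j$ vanish. Moreover
\begin{equation}\label{exact}
 \cK_{0,\e}f_2=\cK_{0,\e}f_4=0,\qquad
 (\cK_{0,\e}f_1,f_1)=a\,\pa_ac,\qquad (\cK_{0,\e}f_3,f_1)=a\,\pa_mc .
\end{equation}
\end{lemma}

\begin{proof}
The vector $f_2$ is analytic because $u(0,m)$ is constant in $x$. By \eqref{family},
\begin{equation}\label{dual}
 (\nabla\cI,f_1)=a,\qquad(\nabla\cI,f_3)=0,\qquad(\mathbf n,f_1)=0,\qquad(\mathbf n,f_3)=1 .
\end{equation}
Since $\nabla\cI=a\cJ f_2$ and $\mathbf n=\cJ f_4$, this gives the pairings of $f_2,f_4$ with
$f_1,f_3$ (by continuity when $a=0$). The remaining pairings are means of odd functions. In
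particular the $f_j$ are independent.

We have $\cK_{0,\e}f_4=0$ by \eqref{flux}. Differentiating \eqref{steady} in $x$, $a$ and $m$
gives
\[
 \cK_{0,\e}f_2=0,\qquad \cK_{0,\e}f_1=\pa_ac\,\nabla\cI+\pa_a\beta\,\mathbf n,\qquad
 \cK_{0,\e}f_3=\pa_mc\,\nabla\cI+\pa_m\beta\,\mathbf n .
\]
Now \eqref{exact} follows from \eqref{dual}. Also $\cL_{0,\e}f_1$ and $\cL_{0,\e}f_3$ are
combinations of $f_2$ and $f_4$. Thus $\cL_{0,\e}^2f_j=0$ for all $j$, and the $f_j$ span the
four-dimensional space $\cV_{0,\e}$.
\end{proof}

\noindent\textbf{Notation.} The symbol $r(\mu^{m_1}\e^{n_1},\dots,\mu^{m_p}\e^{n_p})$ stands
for a combination of the listed monomials whose coefficients are real-valued analytic
functions of $(\mu,\e)$.

\begin{theorem}[Complete Benjamin--Feir spectrum]\label{thm:main}
Let $(h,\kappa,b)\in\mathscr P$. There are $\mu_0,\e_0>0$ such that, for $0<\mu<\mu_0$ and
$0\le\e<\e_0$, the operator $\cL_{\mu,\e}:\cV_{\mu,\e}\to\cV_{\mu,\e}$ is represented by a
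matrix $\diag(U,S)$. Each block has two identical diagonal entries, and
\begin{align*}
 U&=\begin{pmatrix}
 \frac\im2\breve c\mu+\im r(\mu\e^2,\mu^3)&-\se_{22}\frac\mu8+r(\mu\e^2,\mu^3)\\[1mm]
 -\eWB\mu\e^2+\se_{22}\frac{\mu^3}8+r(\mu\e^4,\mu^3\e^2,\mu^5)&
 \frac\im2\breve c\mu+\im r(\mu\e^2,\mu^3)\end{pmatrix},\\[1mm]
 S&=\begin{pmatrix}
 \im c_0\mu+\im r(\mu\e^2)&\tanh(h\mu)+r(\mu\e^2)\\[1mm]
 -\mu+r(\mu\e^2,\mu^3)&\im c_0\mu+\im r(\mu\e^2)\end{pmatrix}.
\end{align*}
\begin{enumerate}
\item[(i)] The eigenvalues of $U$ are
\[
 \lambda_1^\pm=\tfrac\im2\breve c\mu+\im r(\mu\e^2,\mu^3)\pm\tfrac\mu8\sqrt\Delta,\qquad
 \Delta=8\se_{22}\eWB\e^2-\se_{22}^2\mu^2+r(\e^4,\mu^2\e^2,\mu^4),
\]
where $\Delta$ is even in $\mu$ and in $\e$. They have nonzero real part if and only if
$\Delta>0$.
\item[(ii)] The eigenvalues of $S$ are purely imaginary:
\[
 \lambda_0^\pm=\im c_0\mu\big(1+r(\e^2)\big)\mp\im\sqrt{\mu\tanh(h\mu)}\,\big(1+r(\mu^2,\e^2)\big).
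\]
\item[(iii)] If $\se_{22}\neq0$, there are $r_5=r(\e^2,\mu^2)$ and $r_1''=r(\mu^2)$ such that
\[
 U_{12}=-\se_{22}\tfrac\mu8(1+r_5),\qquad
 U_{21}=-\eWB\mu\e^2+r(\mu\e^4,\mu^3\e^2)+\se_{22}\tfrac{\mu^3}8(1+r_1''),
\]
and $\Delta=(1+r_5)\Delta_{\mathrm{BF}}$, where
$\Delta_{\mathrm{BF}}=8\se_{22}\eWB\e^2+r(\e^4,\mu^2\e^2)-\se_{22}^2\mu^2(1+r_1'')$.
\end{enumerate}
At $\e=0$ these are the four small eigenvalues in \eqref{symbol}. The numbers $\mu_0,\e_0$
and the bounds on the remainders are locally uniform on $\mathscr P$.
\end{theorem}

\begin{remark}
If $\mathrm{Ind}<0$, then $\Delta<0$ for small $\mu>0$ and small $\e$, so all four
eigenvalues are imaginary. If $\mathrm{Ind}>0$, apply the implicit function theorem to
$\Delta$ in the variables $(\mu^2,\e^2)$. It shows that the unstable band is
$0<\mu<|\se_{22}|^{-1}\sqrt{\mathrm{Ind}}\;\e\,(1+r(\e^2))$.
\end{remark}

\begin{remark}[The surface $\se_{22}=0$]\label{rem:e22}
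In \cite{HLZZ} the factored form (iii) is stated on all of $\mathscr P$. It fails wherever
$\se_{22}=0$. Indeed $U$ would then be triangular, with a double eigenvalue. At $\e=0$ this
means $\omega(1+\mu)+\omega(1-\mu)=2c_0$ for small $\mu$, hence for $|\mu|<1$ by analyticity.
Letting $\mu\to1$ gives $\omega(2)=2c_0$, which is excluded.

Such points exist in $\mathscr P$. Take $\kappa=0$, $0.03\le b\le0.04$ and $h$ large. Then
$c_g^2<h$, $\omega(2)<2c_0$, and $\omega(n)>nc_0$ for $n\ge3$. By \eqref{e22} below,
$c_0^3\se_{22}$ is close to $1-30b-15b^2$, which changes sign on this interval.
\end{remark}

\section{Perturbation of the Spectral Subspace}

We use one elementary lemma twice: here in the variable $\mu$, and in Section \ref{sec:block}
in the variable $\e$. It is a form of Kato's transformation \cite[I-\S4.6]{Kato}.

\begin{lemma}\label{lem:Kato}
Let $\Omega$ be a bounded sesquilinear form on a Banach space. Let $P_\nu$, for $\nu\in\R$
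small, be an analytic family of finite-rank projections with
$\Omega(P_\nu f,g)=\Omega(f,P_\nu g)$. Put
\[
 Q_\nu:=\mathrm{Id}+P_0(P_\nu-P_0)P_0,\qquad T_\nu:=P_\nu Q_\nu^{-1/2}.
\]
Then $T_\nu$ maps $\Rg P_0$ isomorphically onto $\Rg P_\nu$ and preserves $\Omega$.
Moreover $T_\nu=P_\nu(\mathrm{Id}+\cO(\nu^2))$.
\end{lemma}

\begin{proof}
Differentiating $P_\nu^2=P_\nu$ gives $P_0\dot P_0P_0=0$, so $Q_\nu=\mathrm{Id}+\cO(\nu^2)$.
The operator $Q_\nu$ is $\Omega$-symmetric and commutes with $P_0$. The same holds for
$Q_\nu^{\pm1/2}$, defined by the binomial series. On $\Rg P_0$ we have
$P_0T_\nu=Q_\nu^{1/2}$. So $T_\nu$ is injective there, and it is onto $\Rg P_\nu$ because the
rank is constant. For $f,g\in\Rg P_0$,
\[
 \Omega(T_\nu f,T_\nu g)=\Omega(P_0T_\nu f,Q_\nu^{-1/2}g)
 =\Omega(Q_\nu^{1/2}f,Q_\nu^{-1/2}g)=\Omega(f,g).\qedhere
\]
\end{proof}

The operator $T_\nu$ is a series with real coefficients in $P_0$ and $P_\nu$. It therefore
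inherits their symmetries and their analytic dependence on further parameters.

\paragraph{A symplectic and reversible basis of $\cV_{\mu,\e}$.}
Since $\cK_{\mu,\e}$ is symmetric,
\begin{equation}\label{skew}
 (\cK_{\mu,\e}f,g)=-\Omega(\cL_{\mu,\e}f,g)=\Omega(f,\cL_{\mu,\e}g).
\end{equation}
The circle in \eqref{Riesz} is invariant under $\lambda\mapsto-\bar\lambda$, so
$P_{\mu,\e}$ is $\Omega$-symmetric. We apply Lemma \ref{lem:Kato} with $\nu=\mu$, treating
$\e$ as a parameter, and set
\[
 g_j(\mu,\e):=T_\mu f_j(\e),\qquad j=1,\dots,4 .
\]
This is a symplectic basis of $\cV_{\mu,\e}$, analytic with values in $Y$.

Let $C$ denote complex conjugation. The functions $\eta,V$ are real and even, $B$ is real and
odd, and $u_{-\e}=\vartheta u_\e$. Hence
\begin{equation}\label{symK}
 C\cK_{\mu,\e}=\cK_{-\mu,\e}C,\qquad \rho\cK_{\mu,\e}=\cK_{-\mu,\e}\rho,\qquad
 \vartheta\cK_{\mu,\e}=\cK_{\mu,-\e}\vartheta .
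\end{equation}
The matrix $\cJ$ commutes with $C$ and $\vartheta$, and anticommutes with $\rho$. Formula
\eqref{Riesz} is unchanged when $\cL_{\mu,\e}$ is replaced by $-\cL_{\mu,\e}$. So the
projections, and then the operators $T_\mu$, also satisfy \eqref{symK}. With
$\Lambda:=\diag(-1,-1,1,1)$ we obtain
\begin{equation}\label{symg}
 Cg_j(\mu,\e)=g_j(-\mu,\e),\qquad \rho g_j(\mu,\e)=(-1)^{j+1}g_j(-\mu,\e),\qquad
 \vartheta g_j(\mu,\e)=\Lambda_{jj}\,g_j(\mu,-\e),
\end{equation}
because the $f_j$ satisfy these relations by \eqref{family}.

\section{Matrix Representation of $\cL_{\mu,\e}$ on $\cV_{\mu,\e}$}

For $\mu\neq0$ we use the rescaled basis
\[
 e_1:=g_1,\qquad e_2:=\frac{g_2}{\im\mu},\qquad e_3:=g_3,\qquad e_4:=\frac{g_4}{\im\mu},
\]
and the matrices
\[
 \sH_{jk}:=(\cK_{\mu,\e}e_k,e_j),\qquad
 \mathsf s:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Sigma:=\diag(\mathsf s,\mathsf s).
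\]
We also need two even analytic functions of $\mu$:
\begin{equation}\label{sigmatau}
\begin{aligned}
 \sigma(\mu)&:=\frac{\omega(1+\mu)-\omega(1-\mu)}{2\mu}-c_0=-\tfrac12\breve c+r(\mu^2),\\
 \tau(\mu)&:=\frac{\omega(1+\mu)+\omega(1-\mu)-2c_0}{2\mu^2}=-\tfrac18\se_{22}+r(\mu^2).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:H}
In the basis $(e_j)$ the operator $\cL_{\mu,\e}$ has the matrix $-\im\mu\sM$, where
$\sM:=\Sigma\sH$. Furthermore:
\begin{enumerate}
\item[(a)] $\sH$ is real and symmetric, and extends analytically to $\mu=0$. It is even in
$\mu$, and $\sH(\mu,-\e)=\Lambda\sH(\mu,\e)\Lambda$.
\item[(b)] At $\e=0$,
\[
 \sM(\mu,0)=\diag\left(\begin{pmatrix}\sigma&\tau\\ \mu^2\tau&\sigma\end{pmatrix},\
 \begin{pmatrix}-c_0&\mu^{-1}\tanh(h\mu)\\A(\mu)&-c_0\end{pmatrix}\right).
\]
\item[(c)] At $\mu=0$, $\ \sH_{11}=a\,\pa_ac$, $\ \sH_{13}=a\,\pa_mc$ and $\ \sH_{14}=a$.
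\end{enumerate}
\end{proposition}

\begin{proof}
Since $(g_j)$ is symplectic, $\Omega(e_k,e_j)=\Sigma_{jk}/(\im\mu)$. If $\mathsf N$ is the
matrix of $\cL_{\mu,\e}$, then \eqref{skew} gives $\sH=-\Sigma\mathsf N/(\im\mu)$. That is,
$\mathsf N=-\im\mu\Sigma\sH$.

(a) The matrix $\sK_{jk}:=(\cK_{\mu,\e}g_k,g_j)$ is Hermitian and analytic. By \eqref{symK}
and \eqref{symg},
\[
 \sK_{jk}(-\mu,\e)=\overline{\sK_{jk}(\mu,\e)}=(-1)^{j+k}\sK_{jk}(\mu,\e),\qquad
 \sK(\mu,-\e)=\Lambda\sK(\mu,\e)\Lambda .
\]
If $j$ and $k$ are odd, then $\sH_{jk}=\sK_{jk}$ is real and even in $\mu$. If $j+k$ is odd,
then $\sK_{jk}$ is imaginary and odd in $\mu$, and $\sH_{jk}=\pm\sK_{jk}/(\im\mu)$. If $j$ and
$k$ are even, then $\sK_{jk}$ is real and even in $\mu$, it vanishes at $\mu=0$ by
\eqref{exact}, and $\sH_{jk}=\sK_{jk}/\mu^2$. In each case $\sH_{jk}$ is real, analytic and
even in $\mu$.

(b) At $\e=0$ the operators $P_{\mu,0}$ and $T_\mu$ are Fourier multipliers, and they act as
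the identity on constants. So $g_3=(1,0)$ and $g_4=(0,1)$, and \eqref{symbol} with $k=0$ gives
the second block. Next,
\[
 f_1\mp\im f_2=w^{-1/2}(u_1\mp\im\pa_xu_1)=w^{-1/2}e^{\pm\im x}(1,\mp\im w).
\]
Hence $e_1\pm\mu e_2=g_1\mp\im g_2$ lies in the Fourier mode $\pm1$, where $\cV_{\mu,0}$ is
one-dimensional. It is therefore an eigenvector, with eigenvalue
\[
 \im\big(c_0(\mu\pm1)\mp\omega(1\pm\mu)\big)=-\im\mu(\sigma\pm\mu\tau).
\]
Adding and subtracting these two relations gives the first block.

(c) The first two identities are \eqref{exact}. For the third, Lemma \ref{lem:Kato} gives
$g_4=P_{\mu,\e}f_4+\cO(\mu^2)$. The projection $P_{\mu,\e}$ is $\Omega$-symmetric, commutes
with $\cL_{\mu,\e}$ and fixes $g_1$. So \eqref{skew} gives
$(\cK_{\mu,\e}P_{\mu,\e}f_4,g_1)=(\cK_{\mu,\e}f_4,g_1)$. By \eqref{flux} and \eqref{dual},
\[
 \sK_{14}=(\cK_{\mu,\e}f_4,g_1)+\cO(\mu^2)
 =\im\mu\,(\nabla\cI-c\,\mathbf n,f_1)+\cO(\mu^2)=\im\mu a+\cO(\mu^2).\qedhere
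\]
\end{proof}

\section{Block-Decoupling}\label{sec:block}

\begin{proposition}\label{prop:blocks}
For $(h,\kappa,b)\in\mathscr P$ and small $(\mu,\e)$, the matrix $\sM$ is similar to
$\diag(\sM_1,\sM_0)$, where
\[
 \sM_j=\begin{pmatrix}\sigma_j&\tau_j\\ \gamma_j&\sigma_j\end{pmatrix}.
\]
The entries are real, analytic, and even in $\mu$ and in $\e$, and
\begin{equation}\label{entries}
\begin{aligned}
 \sigma_1&=\sigma(\mu)+r(\e^2),&\tau_1&=\tau(\mu)+r(\e^2),&
 \gamma_1&=\mu^2\tau(\mu)+\eWB\e^2+r(\e^4,\mu^2\e^2),\\
 \sigma_0&=-c_0+r(\e^2),&\tau_0&=\mu^{-1}\tanh(h\mu)+r(\e^2),&\gamma_0&=A(\mu)+r(\e^2).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Separation.} The first block of $\sM(0,0)$ has the double eigenvalue $c_g-c_0$, and
the second has the eigenvalues $\pm\sqrt h-c_0$. These two groups are disjoint because
$c_g^2\ne h$. Let $\Pi^1(\mu,\e)$ and $\Pi^0(\mu,\e)$ be the corresponding spectral
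projections of $\sM(\mu,\e)$. They are real, analytic and even in $\mu$. They are symmetric
for the form defined by $\Sigma$, since $\Sigma\sM=\sH$ is symmetric. At $\e=0$ they are the
projections on the first two and the last two coordinates.

Apply Lemma \ref{lem:Kato} to each of them with $\nu=\e$. The coordinate vectors are carried
to real bases $x_1,x_2$ of $\Rg\Pi^1$ and $x_3,x_4$ of $\Rg\Pi^0$, each with Gram matrix
$\mathsf s$. The matrix $\sM_j$ of $\sM$ in such a basis has $\mathsf s\sM_j$ symmetric. This
says that its diagonal entries agree.

By Proposition \ref{prop:H}(a), $x_j(\mu,-\e)=\Lambda_{jj}\Lambda x_j(\mu,\e)$. So $\sM_1$ and
$\sM_0$ are even in $\e$, and they are also even in $\mu$. At $\e=0$ they are the blocks of
Proposition \ref{prop:H}(b). This proves all of \eqref{entries} except for the value of the
coefficient of $\e^2$ in $\gamma_1$.

\emph{The coefficient $\eWB$.} Put $\mu=0$. The relation
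$\sM x_1=\sigma_1x_1+\gamma_1x_2$ reads
\begin{equation}\label{rows}
 (\sH-\sigma_1\Sigma)x_1=\gamma_1\Sigma x_2,\qquad\text{where}\quad\gamma_1=\cO(\e^2).
\end{equation}
By parity in $\e$,
\[
 x_1=\big(1+\cO(\e^2),\,\cO(\e^2),\,y\big),\qquad
 \Sigma x_2=\big(1+\cO(\e^2),\,\cO(\e^2),\,\cO(\e),\,\cO(\e)\big),
\]
with $y\in\R^2$ of size $\cO(\e)$. The off-diagonal blocks of $\sH-\sigma_1\Sigma$ are
$\cO(\e)$, and its $(1,2)$ entry is $\cO(\e^2)$. Its lower diagonal block is
$\mathsf G+\cO(\e^2)$, and by Proposition \ref{prop:H}(c) and \eqref{speed} we have
$(\sH_{13},\sH_{14})=a\,\ell^\top+\cO(\e^3)$, where
\[
 \mathsf G:=\begin{pmatrix}1&-c_g\\-c_g&h\end{pmatrix},\qquad
 \ell:=\begin{pmatrix}\sd\\1\end{pmatrix}.
\]
The last two rows and the first row of \eqref{rows} are therefore
\[
 a\ell+\mathsf Gy=\cO(\e^3),\qquad a\,\pa_ac+a\,\ell^\top y=\gamma_1+\cO(\e^4).
\]
We eliminate $y$ and use \eqref{speed}:
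\[
 \gamma_1=a\,\pa_ac-a^2\,\ell^\top\mathsf G^{-1}\ell+\cO(\e^4)
 =\Big(\se_{11}-w\,\frac{h\sd^2+2c_g\sd+1}{h-c_g^2}\Big)\e^2+\cO(\e^4).
\]
The bracket is $\eWB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the basis $x_1,\im x_2,x_3,\im x_4$ the matrix $-\im\mu\sM$ of $\cL_{\mu,\e}$ becomes
$\diag(U,S)$, with
\[
 U=\mu\begin{pmatrix}-\im\sigma_1&\tau_1\\-\gamma_1&-\im\sigma_1\end{pmatrix},\qquad
 S=\mu\begin{pmatrix}-\im\sigma_0&\tau_0\\-\gamma_0&-\im\sigma_0\end{pmatrix}.
\]
Their expansions follow from \eqref{entries} and \eqref{sigmatau}. The eigenvalues are
$-\im\mu\sigma_j\pm\mu\sqrt{-\tau_j\gamma_j}$, with $\sigma_j,\tau_j,\gamma_j$ real. This gives
(i) with $\Delta:=-64\tau_1\gamma_1$. It gives (ii) because
$\tau_0\gamma_0=\mu^{-1}\tanh(h\mu)(1+r(\mu^2,\e^2))>0$. For (iii) put
\[
 1+r_5:=-\frac{8\tau_1}{\se_{22}},\qquad 1+r_1'':=-\frac{8\tau(\mu)}{\se_{22}},\qquad
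 \Delta_{\mathrm{BF}}:=8\se_{22}\gamma_1 .
\]
The statement at $\e=0$ is Proposition \ref{prop:H}(b). Finally, every object in the proof is
obtained by the implicit function theorem, a contour integral or a power series from data
that are analytic in $(h,\kappa,b)$. This gives the local uniformity.
\end{proof}

\appendix

\section{Analyticity of the Dirichlet--Neumann Operator}\label{app:DN}

\begin{proof}[Proof of Lemma \ref{lem:DN}]
We flatten the domain as in \cite[Nicholls--Reitich]{NR}. Put $y=-h+(1+z)(h+\eta(x))$ with
$(x,z)\in\mathcal S:=\T\times(-1,0)$. Then $\pa_y$ and $\pa_x$ become
\[
 \frac1{h+\eta}\,\pa_z\qquad\text{and}\qquad\pa_x-\frac{(1+z)\eta_x}{h+\eta}\,\pa_z .
\]
The three left-hand sides in \eqref{bvp} define a bounded operator
\[
 H^{s+3/2}(\mathcal S)\longrightarrow H^{s-1/2}(\mathcal S)\times H^{s+1}(\T)\times H^s(\T).
\]
Its coefficients are polynomials in $z,\mu,\eta_x,\eta_{xx}$ and $(h+\eta)^{-1}$, and
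$\eta_{xx}\in C^{s+1/2}$. So it depends analytically on $(h,\mu,\eta)$. At $\mu=0$, $\eta=0$ it
is the problem for $\pa_x^2+h^{-2}\pa_z^2$ with Dirichlet data on the top and Neumann data on
the bottom, which is an isomorphism. Hence the inverse exists and is analytic nearby. Taking
the trace of the first derivatives of $\Phi$ proves the analyticity of $G^\mu(\eta)$. Symmetry
is Green's identity.

The constant $1$ satisfies both boundary conditions in \eqref{bvp} with $\varphi=1$, and it
satisfies the equation up to the error $-\mu^2$. So $\Phi=1+\cO(\mu^2)$ and
$G^\mu(\eta)1=-\im\mu\eta_x+\cO(\mu^2)$.
\end{proof}

\section{The Family of Stokes Waves}\label{app:Stokes}

We prove Theorem \ref{thm:Stokes}, working with real functions such that $\rho u=u$. On
vectors $(p\cos nx,q\sin nx)$ with $n\ge1$, the flat Hessian $\cK_{0,0}$ acts by
\[
 \mathsf A_n:=\begin{pmatrix}A(n)&-nc_0\\-nc_0&n\tanh(nh)\end{pmatrix},\qquad
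 \det\mathsf A_n=\omega(n)^2-n^2c_0^2 .
\]
Since $c_0=wt$ and $A(1)=w^2t$, we have $\cK_{0,0}u_1=0$.

\paragraph{Existence.}
Write $u=m\mathbf n+\e(u_1+W)$ and $\beta=m+\e\beta'$, where the first component of $W\in Y^s$
is orthogonal to $1$ and $\cos x$. Equation \eqref{steady} holds identically at $\e=0$, so its
quotient by $\e$ is analytic. The quotient vanishes at
$(\e,m,W,c,\beta')=(0,0,0,c_0,0)$. Its derivative there in $(W,c,\beta')$ is
\[
 (\hat W,\hat c,\hat\beta)\longmapsto\cK_{0,0}\hat W-\hat c\,\nabla\cI(u_1)-\hat\beta\,\mathbf n .
\]
We check that this is an isomorphism onto the $\rho$-invariant part of $X^s$.
\begin{itemize}
\item On constants it is $\hat\beta\mapsto-\hat\beta\mathbf n$.
\item On the first harmonic its columns are $(-c_0,t)$ and $-(w,1)$, with determinant $2c_0$.
\item For $n\ge2$ the matrix $\mathsf A_n$ is invertible by non-resonance, and the two rows of
its inverse are $\cO(n^{-4})$ and $\cO(n^{-1})$.
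\end{itemize}
The implicit function theorem gives a locally unique analytic solution $(u,c,\beta)(\e,m)$.

The equation is invariant under $(\e,W,\beta')\mapsto(-\e,-\vartheta W,-\beta')$. By
uniqueness, $u(-\e,m)=\vartheta u(\e,m)$, and $c$ and $\beta$ are even in $\e$. In particular
$\beta=m+\cO(\e^2)$, so the condition $\beta=0$ defines an even function $m(\e)=\cO(\e^2)$. At
$\e=0$ the quotient is the linear equation at depth $h+m$, and its first harmonic gives
\begin{equation}\label{cm}
 c(0,m)^2=A(1)\tanh(h+m).
\end{equation}
Next, $2\cI(u)=\e^2\iota(\e,m)$, where $\iota$ is analytic, even in $\e$, and
$\iota(0,0)=2\cI(u_1)=w$. So $a:=\e\sqrt\iota$ is odd in $\e$, and $(a,m)$ are analytic
coordinates on the family. This proves \eqref{family}. In view of \eqref{cm} and the evenness
of $c$, the expansions \eqref{speed} will follow once we show that
\begin{equation}\label{c2}
 c(\e,0)=c_0+\tfrac12\se_{11}\e^2+\cO(\e^4).
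\end{equation}

\paragraph{The speed correction.}
By \cite[Craig--Sulem]{CS}, the first Taylor terms of $G(\eta)$ are $G_0=D\tanh(hD)$ and
\[
 G_1=D\eta D-G_0\eta G_0,\qquad
 G_2=-\tfrac12\big(D^2\eta^2G_0+G_0\eta^2D^2-2G_0\eta G_0\eta G_0\big).
\]
The cubic and quartic parts of the energy are therefore
\begin{align*}
 \cH_3&=\tfrac12\big\langle\eta\big(\psi_x^2-(G_0\psi)^2\big)\big\rangle,\\
 \cH_4&=\tfrac12\big\langle\eta^2\psi_{xx}G_0\psi+(\eta G_0\psi)\,G_0(\eta G_0\psi)\big\rangle
 -\tfrac\kappa8\av{\eta_x^4}-\tfrac{5b}4\av{\eta_x^2\eta_{xx}^2}.
\end{align*}
On the second harmonic $G_0$ is multiplication by $4t/(1+t^2)$. Hence
\[
 \nabla\cH_3(u_1)=\text{const}\cdot\mathbf n+(p\cos2x,\,q\sin2x),\qquad
 p:=\frac{w^2(1+t^2)}4,\qquad q:=\frac{w(1-t^2)}{1+t^2},
\]
and
\[
 4\cH_4(u_1)=-\frac{w^2t}4+\frac{w^2t^3}{1+t^2}-\frac{3\kappa+10b}{16}.
\]

At $m=0$ write $u=\e u_1+\e^2u_2+\cdots$ and $c=c_0+\e^2c^{(2)}+\cdots$. The term $u_2$ has zero
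mean and is invariant under $\vartheta$. By the order $\e^2$ of \eqref{steady}, it is the
second harmonic with coefficients $-\mathsf A_2^{-1}(p,q)^\top$. We pair the order $\e^3$ with
$u_1$, which annihilates $\mathbf n$ and the range of $\cK_{0,0}$. Euler's identity for
homogeneous functions then gives
\[
 w\,c^{(2)}=4\cH_4(u_1)+2\big(\nabla\cH_3(u_1),u_2\big)
 =4\cH_4(u_1)-(p,q)\,\mathsf A_2^{-1}(p,q)^\top .
\]
The Schur complement of the lower right entry of $\mathsf A_2$ is $A(2)-(1+t^2)A(1)=-\sr$.
Completing the square,
\[
 (p,q)\,\mathsf A_2^{-1}(p,q)^\top
 =\frac{1+t^2}{4t}\,q^2-\frac1\sr\Big(p+\frac{c_0(1+t^2)}{2t}\,q\Big)^2
 =\frac{w^2(1-t^2)^2}{4t(1+t^2)}-\frac{w^4(3-t^2)^2}{16\,\sr}.
\]
Since $4t^4-(1-t^2)^2=(3t^2-1)(1+t^2)$, we conclude that
\[
 w\,c^{(2)}=\frac{w^4(3-t^2)^2}{16\,\sr}+\frac{w^2(2t^2-1)}{4t}-\frac{3\kappa+10b}{16}
 =\frac w2\,\se_{11}.
\]
This is \eqref{c2}.\qed

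\section{Identification of the Constants}\label{app:const}

This appendix only translates notation. In \cite{HLZZ} one has $c_{\mathtt h}^2=t$ and
$c_{\kappa,b}^2=A(1)=:A$. Thus $w=c_{\kappa,b}/c_{\mathtt h}$, and
$\sr=At^2-3\kappa-15b$ is their $r_{\mathtt h,\kappa,b}$. The equation $\omega(n)=nc_0$ reads
$A(n)=A\,nt/\tanh(nh)$, which is their set $\mathfrak R_n$.

Let $F:=\omega^2$. At $k=1$, the function $k\tanh(hk)$ has first and second derivatives
$t+h(1-t^2)$ and $2h(1-t^2)(1-ht)$. Therefore
\begin{align}
 c_0\,\se_{12}&=F'(1)=(2\kappa+4b)t+A\big(t+h(1-t^2)\big),\notag\\
 c_0^3\,\se_{22}&=F'(1)^2-2F(1)F''(1)
 =h^2A^2(1-t^2)(1+3t^2)-2ht(1-t^2)A(A+2\kappa+4b)\notag\\
 &\hspace{42mm}+t^2\big(A^2+(2\kappa+4b)^2-(8\kappa+32b)A\big).\label{e22}
\end{align}
From \eqref{constants},
\begin{align*}
 8c_{\mathtt h}^3c_{\kappa,b}\,\sr\,\se_{11}
 &=A^2(3-t^2)^2+\big(4A(2t^2-1)-(3\kappa+10b)t^2\big)\sr\\
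 &=A(9+6\kappa-b)t^4-\big(10A^2+(8+5\kappa-2b)(3\kappa+15b)\big)t^2+A(9+21\kappa+69b).
\end{align*}
These are the formulas of \cite[Lemma 4.4]{HLZZ}, with the terms of $\se_{22}$ collected by
powers of $h$ and those of $\se_{11}$ by powers of $t$. Finally, their $\mathsf f_{11}$ equals
$\sqrt w\,\sd$ and their $\mathrm D_{\mathtt h,\kappa,b}$ equals $h-c_g^2$. So their
Whitham--Benjamin coefficient
\[
 \se_{11}-\mathrm D_{\mathtt h,\kappa,b}^{-1}
 \big(w+h\,\mathsf f_{11}^2+\sqrt w\,\se_{12}\mathsf f_{11}\big)
\]
is the constant $\eWB$ in \eqref{constants}.

\end{document}
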